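\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\kw}[1]{\mathtt{#1}}
\newcommand{\ax}[1]{\mathtt{ax}_{#1}}
\newcommand{\I}{\mathtt{I}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\defeq}{\triangleq}
\newcommand{\imp}{\Rightarrow}
\newcommand{\id}{\mathit{id}}
\DeclareMathOperator{\El}{\kw{El}}
\DeclareMathOperator{\Ext}{\kw{Ext}}
\DeclareMathOperator{\Pat}{\kw{Pat}}
\DeclareMathOperator{\Fill}{\kw{Fill}}
\DeclareMathOperator{\isFib}{\kw{isFib}}
\DeclareMathOperator{\isStack}{\kw{isStack}}
\DeclareMathOperator{\Equiv}{\kw{Equiv}}
\DeclareMathOperator{\Loc}{\kw{Loc}}
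\DeclareMathOperator{\inh}{\kw{inh}}
\DeclareMathOperator{\refl}{\kw{refl}}

\title{Axioms for Univalent Universes in a Sheaf Topos}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Orton and Pitts gave nine axioms under which the paths determined by an interval in a topos model identity types, with a form of univalence that does not mention a universe. The published extensions of their theorem to univalent universes assume that the interval is tiny. For Grothendieck toposes we replace tininess by a weaker axiom, expressible in the ordinary internal logic and modelled on Lebesgue's covering lemma. A connected interval with distinct end-points that satisfies it yields a model of type theory with a cumulative hierarchy of univalent universes. Connections are not needed. The types are the fibrations whose fibres are stacks, and we give a necessary and sufficient condition for these to have univalent universes. The axiom holds for the real interval in toposes of continuous and of smooth sheaves. We show that it cannot provide universes for all fibrations.
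\end{abstract}

\section{Introduction}

Orton and Pitts~\cite{OP18} showed that much of the cubical set model of Cohen, Coquand, Huber and M\"ortberg (CCHM)~\cite{CCHM} can be rebuilt in a topos from nine axioms about an interval $\I$ and an object $\kw{Cof}$ of cofibrant propositions. They obtain $\Sigma$-, $\Pi$- and identity types, natural numbers, coproducts, and a correspondence between equivalences and paths of fibrations. They do not obtain a univalent universe. Licata, Orton, Pitts and Spitters~\cite{LOPS} constructed one from the further hypothesis that $\I$ is \emph{tiny}, meaning that $(\_)^\I$ has a right adjoint. Later work dispensed with connections~\cite{ABCFHL,CMS} but kept tininess, which also underlies recent model constructions~\cite{CHS}.

Tininess forces a path in a union of two subobjects to lie in one of them, so it rules out the real interval. Orton and Pitts~\cite[Section~9]{OP18} suggested looking for models in gros toposes with just that interval. They also pointed to the difficulty: sheafifying a universe appears to be at odds with their notion of fibration.

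In this paper we remove the tininess hypothesis for Grothendieck toposes. We keep two of the nine axioms, that $\I$ is connected and that $0\neq 1$, and add one more, the \emph{Lebesgue axiom}. From these three we obtain a model of type theory with a cumulative hierarchy of univalent universes, whose identity types are the path types of $\I$ (Theorem~\ref{thm:model}).

The obstacle is that a map into a sheaf is a local piece of data, whereas a fibration structure is not. Even when paths can be cut into short pieces, the resulting fillers exist only locally on the space of paths, and they need not agree. We therefore ask that the fibres be \emph{stacks}: they must not distinguish a locally inhabited homotopy proposition from a point. For such fibres, local existence of fillers implies global existence. The Lebesgue axiom then makes being a fibration a local property, which is classified by a subobject of an ordinary universe.

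Sections~\ref{sec:int} and~\ref{sec:axioms} describe the setting and the axioms, and Section~\ref{sec:fib} treats fibrations. Section~\ref{sec:stacks} introduces stacks and proves the locality just mentioned, which we call \emph{descent}. The universes are built in Sections~\ref{sec:glue} and~\ref{sec:univ}, where we also prove that descent is necessary for their existence (Theorem~\ref{thm:exact}). In Section~\ref{sec:sat} we verify the Lebesgue axiom for tiny intervals, for the simplicial interval, and for the real interval in sheaves on topological spaces and in smooth sets. Two counterexamples there show that the axiom cannot be omitted and that the restriction to stacks cannot be lifted.

\paragraph{Scope}
Our metatheory is classical, and we say nothing about toposes that are not Grothendieck. When $\I$ is tiny, the universes of~\cite{LOPS} classify all small fibrations, while ours classify those with stack fibres. The exact condition that we identify is descent; we do not know whether the Lebesgue axiom is equivalent to it.

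\section{Internal Type Theory of a Grothendieck Topos}
\label{sec:int}

Let $\E$ be the topos of sheaves on a small site. We work in ZFC with a proper class of inaccessible cardinals, and use the notation of~\cite[Section~2]{OP18} for the extensional type theory of $\E$. In particular, $[\varphi]$ is the subsingleton determined by $\varphi:\Omega$. We write $\inh A\defeq\exists(a:A).\top$, and use unique choice freely.

Fix a sufficiently large bound, exceeding the size of the site and of the interval introduced below. Let $\kappa_0<\kappa_1<\cdots$ list the inaccessibles above it, indexed by ordinals $n$. A sheaf is \emph{$n$-small} if all its sets of sections have cardinality less than $\kappa_n$. A family is $n$-small if its pullbacks to representables are.

\begin{thm}[\textbf{Gratzer, Shulman and Sterling}~{\cite[Sections~4 and~5]{GSS}}]
\label{thm:gss}
There are universes $\U_n$ in $\E$ that classify the $n$-small families. They contain $\Omega$ and the natural numbers, and are closed under $\Sigma$, $\Pi$ and subtypes. They are cumulative: for $m<n$ we have $\U_m:\U_n$, and an inclusion $\U_m\subseteq\U_n$ that preserves the type formers. Each satisfies \emph{realignment}: given $\varphi:\Omega$, a type $B:\U_n$ and, under the assumption $\varphi$, a type $A:\U_n$ with an isomorphism $s:A\cong B$, one obtains $B':\U_n$ and $s':B'\cong B$ such that $\varphi$ implies $B'=A$ and $s'=s$.
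\end{thm}

We write $\U$ when the level is immaterial. Most of our arguments are internal, so they may be applied in any context. The external ones concern ``a family over an object $\Gamma$'', and the structures they mention are global sections. To say that the fibres of a family have some structure is to give such a structure as a function of $x:\Gamma$.

\section{The axioms}
\label{sec:axioms}

An \emph{interval} is an object $\I$ with two global elements $0,1$. Our axioms are shown in Figure~\ref{fig:ax}. The first two are those of~\cite{OP18}, and \emph{we assume them from now on}. We use $\ax1$ in the following form: every path $\I\to A$ in a type with decidable equality is constant.

The connection axioms $\ax3$ and $\ax4$ of~\cite{OP18} play no part. We take every proposition to be cofibrant, so that $\ax5$--$\ax8$ are trivial and $\ax9$ is realignment.

\begin{figure}[ht]
\centering
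The interval is connected and has distinct end-points:
\begin{align*}
\ax1&:\ \forall(\varphi:\I\to\Omega).\ (\forall i.\ \varphi\,i\vee\neg\varphi\,i)\imp(\forall i.\ \varphi\,i)\vee(\forall i.\ \neg\varphi\,i)\\
\ax2&:\ \neg(0=1)
\end{align*}
Lebesgue axiom: for all $Y:\I\to\U$ (at every level) and $G:(\I\to\I)\to\Omega$,
\[
\ax{10}:\ \kw{cover}\,Y\wedge(\forall q.\ \kw{short}_Y\,q\imp G\,q)\wedge\kw{stable}\,G\ \imp\ G\,\id
\]
where
\begin{align*}
\kw{cover}\,Y&\defeq\forall(i:\I).\ \inh(Y\,i)\\
\kw{short}_Y\,q&\defeq\inh((s:\I)\to Y(q\,s))\\
\kw{stable}\,G&\defeq\forall(h:\I\to\I\to\I).\ (\forall i.\ G(\lambda s.\,h\,s\,i))\imp(G(h\,0)\Leftrightarrow G(h\,1)).
\end{align*}
\caption{The axioms}
\label{fig:ax}
\end{figure}

To read $\ax{10}$, think of $Y$ as an open cover of $[0,1]$. A path in $\I$ is short if it lifts to the cover. A homotopy $h$ deforms the path $h\,0$ into $h\,1$, and moves each point $i$ along its \emph{track} $\lambda s.\,h\,s\,i$. The axiom says that the identity path can be reached from the short paths by deformations whose tracks have already been reached. For $[0,1]$, one stretches a constant path in steps smaller than a Lebesgue number of the cover.

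\section{Fibrations}
\label{sec:fib}

This section adapts constructions from~\cite{CCHM,OP18,ABCFHL}. They become short when all propositions are cofibrant, so we include the proofs.

\subsection{Extension and patching structures}

Let $\Box A\defeq(\varphi:\Omega)\times([\varphi]\to A)$ be the type of partial elements of $A$. For $u:\Box A$, let $A[u]$ be the subtype of those $a:A$ that agree with $u$ where it is defined. The join of compatible partial elements is written $[\varphi\mapsto a,\ \psi\mapsto b]$.

\begin{defi}[\textbf{Extension and patching}]
The types of \emph{extension structures} and of \emph{patching structures} on $A$ are
\[
\Ext A\defeq(u:\Box A)\to A[u],\qquad \Pat A\defeq A\to\Ext A.
\]
A type equipped with a patching structure is \emph{patchable}. Any element of such a type can be \emph{patched}, that is, replaced by one that extends a prescribed partial element.
\end{defi}

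\begin{lem}
\label{lem:patch}
\begin{enumerate}
\item[(i)] The types $[\varphi]$ and $\Ext A$ are patchable, and so is any dependent product of patchable types.
\item[(ii)] Let $P$ be a family with patchable fibres over an object $\Gamma$. If $\Gamma$ is the union of a set of subobjects, over each of which $P$ has a section, then $P$ has a section.
\end{enumerate}
\end{lem}
\begin{proof}
(i) The case of $[\varphi]$ is trivial, and products are patched pointwise. Given $e:\Ext A$ and an $e':\Ext A$ defined on $\psi$, send $(\varphi,f)$ to $e[\varphi\mapsto f,\ \psi\mapsto e'(\varphi,f)]$. This is an extension structure, and it equals $e'$ on $\psi$.

(ii) Well-order the subobjects and construct compatible sections over their partial unions. At a successor stage, patch the section over the new subobject so that it agrees with the one already built, and glue the two. At a limit stage take the union.
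\end{proof}

\subsection{Filling structures}

\begin{defi}[\textbf{Fibrations}]
For $A:\I\to\U$ put
\[
\Fill A\defeq(r:\I)(a:A\,r)\to\Ext\{g:(i:\I)\to A\,i\mid g\,r=a\}.
\]
We say that an element of $\Fill A$ fills \emph{from} $r$, \emph{starting at} $a$, with a given partial path as \emph{tube}. A \emph{fibration} is a family $A:\Gamma\to\U$ with an element of
\[
\isFib A\defeq(p:\I\to\Gamma)\to\Fill(A\circ p).
\]
A type $A$ is \emph{fibrant} if it has an element of $\Fill(\lambda\_.\,A)$.
\end{defi}

This is the notion of~\cite{ABCFHL}. Taking $r$ to be $0$ or $1$ shows that each such fibration is a CCHM fibration in the sense of~\cite{OP18}, whatever the choice of $\kw{Cof}$. Fibrations are closed under re-indexing, and $\Fill A$ is patchable by Lemma~\ref{lem:patch}(i). We write $a\sim b$ for the type of paths from $a$ to $b$, and $\refl a$ for the constant path.

\begin{thm}[\textbf{Type formers}]
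\label{thm:formers}
Fibrations are closed under $\Sigma$-types, $\Pi$-types, path types and binary coproducts. Types with decidable equality are fibrant. Path types satisfy function extensionality and the rules for intensional identity types, including the judgemental computation rule.
\end{thm}
\begin{proof}
Fix a path $p$ in the base, a point $r$, and a tube $f$ defined on $\varphi$.

For $\Sigma\,A\,B$, fill the first component, and then fill the second over the resulting path.

For $\Pi\,A\,B$, let $k$ be the starting function. Given $i:\I$ and $a:A(p\,i)$, fill in $A$ from $i$, starting at $a$, with empty tube, to get $\bar a$. Fill in $B$ over $(p,\bar a)$ from $r$, starting at $k(\bar a\,r)$, with tube $\lambda j.\,f\,j\,(\bar a\,j)$, and evaluate at $i$. The result is $f\,i\,a$ on $\varphi$, and is $k\,a$ when $i=r$.

For path types, let $q$ be the starting path and $a_0,a_1:(i:\I)\to A(p\,i)$ the prescribed end-points. For each $j$, fill in $A$ starting at $q\,j$, with tube
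\[
[\varphi\mapsto\lambda i.\,f\,i\,j,\quad j=0\mapsto a_0,\quad j=1\mapsto a_1].
\]

In a type with decidable equality every tube is constant, so the constant path is a filler. For the same reason a tube in a coproduct stays in the summand of the starting element, and we fill there.

Function extensionality is an exchange of arguments. For identity elimination, let $A$ be fibrant and $q:a\sim b$, and let $\psi$ be the proposition that $q$ is constant. For each $i$, extend
\[
[(i=0)\vee\psi\mapsto\refl a,\quad i=1\mapsto q]
\]
in $\{g:\I\to A\mid g\,0=a\}$. This gives a path from $(a,\refl a)$ to $(b,q)$ in $(x:A)\times(a\sim x)$, which is constant if $\psi$ holds. Given a fibration $C$ over that type and $c:C(a,\refl a)$, fill along this path from $0$, starting at $c$, with tube $[\psi\mapsto\lambda\_.\,c]$. Evaluate at $1$. When $q=\refl a$ the result is $c$.
\end{proof}

Consequently the results of~\cite{HoTT} that do not involve universes or higher inductive types apply, in any context, to fibrant types and fibrations over them. Note also that a set-indexed coproduct of copies of $1$ has decidable equality. So a path in $\coprod_j\Gamma_j$ lies in one summand, and a family over this coproduct is a fibration if it is one over each $\Gamma_j$.

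\begin{lem}
\label{lem:hprop}
A type is patchable if and only if it is fibrant and a \emph{mere proposition}, that is, it has a function joining any two elements by a path. It has an extension structure if and only if it is fibrant and contractible.
\end{lem}
\begin{proof}
Let $A$ be patchable, so that any $a:A$ provides an extension structure. We get fillers by extending $[\varphi\mapsto f\,i,\ i=r\mapsto a]$ for each $i$, and a path $a\sim b$ by extending $[i=0\mapsto a,\ i=1\mapsto b]$. Conversely, to patch $a$ to a partial element $b$, fill from $0$ starting at $a$, with the path $a\sim b$ as tube, and evaluate at $1$. The second claim follows because $\Ext A$ is logically equivalent to $A\times\Pat A$.
\end{proof}

\subsection{Equivalences}

A function $f:A\to B$ is an \emph{equivalence} if it has an element of
\[
\Equiv f\defeq(b:B)\to\Ext((a:A)\times(f\,a\sim b)).
\]
For fibrant $A$ and $B$, Lemma~\ref{lem:hprop} shows that this is logically equivalent to the usual definition by contractible fibres. Both types of witnesses are patchable, so we may pass between them while keeping any prescribed partial witness. We write $A\simeq B$ for the usual type of equivalences.

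\begin{lem}[\textbf{Transfer}]
\label{lem:transfer}
Given $A,B:\I\to\U$ and equivalences $e_i:A\,i\to B\,i$, there is a function $\Fill B\to\Fill A$. Hence a family with a fibrewise equivalence to a fibration is a fibration.
\end{lem}
\begin{proof}
Given $r$, $a$ and a tube $f$ on $\varphi$, apply $e$ to these data and fill in $B$ to get $g$. For each $i$,
\[
[\varphi\mapsto(f\,i,\refl(g\,i)),\quad i=r\mapsto(a,\refl(g\,i))]
\]
is a partial element of $(x:A\,i)\times(e_i\,x\sim g\,i)$. Extend it and take the first component.
\end{proof}

\begin{lem}[\textbf{Transport}]
\label{lem:transport}
Let $A:\I\to\U$ have fibrant fibres and a filling structure. Define $t_{r,s}:A\,r\to A\,s$ by filling from $r$ with empty tube and evaluating at $s$. Then $t_{r,s}$ is an equivalence, and $t_{r,r}=\id$.
\end{lem}
\begin{proof}
The equation is immediate. The fillers that define $b=t_{r,s}\,a$ and $t_{s,r}\,b$ both lie in $\{g\mid g\,s=b\}$. This type has an extension structure, so they are joined by a path. Evaluating at $r$ gives $a\sim t_{s,r}(t_{r,s}\,a)$. By symmetry, $t_{s,r}$ is a quasi-inverse of $t_{r,s}$.
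\end{proof}

\section{Stacks}
\label{sec:stacks}

\subsection{Selection operators}

Put
\[
\PP\defeq(P:\U_0)\times\Pat P\times[\inh P].
\]
An element of $\PP$ is contractible as soon as we are given a point of it, but a point is only assumed to exist locally. For any type $A$, let $k_P:A\to(P\to A)$ form constant functions.

\begin{defi}[\textbf{Stacks}]
A \emph{stack} is a type $A$ with an element of
\[
\isStack A\defeq\Fill(\lambda\_.\,A)\times((P:\PP)\to\Equiv k_P).
\]
A \emph{stack fibration} is a fibration whose fibres are stacks. A \emph{selection operator} on a type $A$ is a function $\sigma:(P:\PP)\to(P\to A)\to A$ such that $\sigma_P(k_P\,a)=a$ for all $P$ and $a$.
\end{defi}

The definition uses the fixed universe $\U_0$, whatever the size of $A$. The type $\isStack A$ is patchable by Lemma~\ref{lem:patch}(i).

\begin{lem}
\label{lem:select}
A fibrant type is a stack if and only if it has a selection operator.
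\end{lem}
\begin{proof}
Let $A$ be a stack and $f:P\to A$. Put $\varphi\defeq\exists a.\ f=k_P\,a$. Such an $a$ is unique because $P$ is inhabited. So $(a,\refl f)$ is a partial element of the homotopy fibre of $k_P$ over $f$, defined on $\varphi$. Extend it, and let $\sigma_P f$ be the first component.

Conversely, let $\sigma$ be a selection operator. For $p:P$, the paths $p\sim p'$ from Lemma~\ref{lem:hprop} give a path $k_P(f\,p)\sim f$. Applying $\sigma_P$ gives $f\,p\sim\sigma_Pf$. By function extensionality $f\sim k_P(\sigma_Pf)$, so $\sigma_P$ is a quasi-inverse of $k_P$.
\end{proof}

\begin{lem}[\textbf{Closure properties}]
\label{lem:closure}
\begin{enumerate}
\item[(i)] Selection operators pass from $A$ to each $A[u]$, and to dependent products. If the fibres of $A:\I\to\U$ have them, then so does $\Fill A$.
\item[(ii)] Types with decidable equality are stacks. Stacks are closed under arbitrary dependent products, path types and binary coproducts. A fibrant type equivalent to a stack is a stack. If $B$ is a stack fibration over a stack $A$, then $(a:A)\times B\,a$ is a stack.
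\end{enumerate}
\end{lem}
\begin{proof}
(i) A function $P\to A[u]$ is constant wherever $u$ is defined, so $\sigma_P$ sends it into $A[u]$. For products, select pointwise. Finally, $\Fill A$ is isomorphic to the product of the types
\[
(A\,i)[\varphi\mapsto f\,i,\ i=r\mapsto a]
\]
over all filling problems $(r,a,\varphi,f)$ and all $i:\I$.

(ii) Any two points of $P:\PP$ are joined by a path. So a function from $P$ to a type with decidable equality is constant, and we select its value by unique choice. Likewise a function into a coproduct lands in one summand, where we select. Products are filled pointwise and have selection operators by (i). The same part gives one on $a\sim b$, which is the product over $i$ of $A[i=0\mapsto a,\ i=1\mapsto b]$. Invariance under equivalence is the two-out-of-three property. For the sum, $k_P$ is isomorphic to the map
\[
(a:A)\times B\,a\ \to\ (f:P\to A)\times((p:P)\to B(f\,p)),\qquad(a,b)\mapsto(k_P\,a,k_P\,b).
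\]
This is an equivalence on the base and on each fibre, and hence is an equivalence.
\end{proof}

\subsection{From local to global sections}

We shall need to select from propositions that are too large to lie in $\PP$. The following external argument reduces them to small ones.

\begin{lem}
\label{lem:small}
Let $P$ be a family over a $0$-small object $Q$, with patchable and inhabited fibres. Then there are a morphism $P':Q\to\PP$ and a map of families $P'\to P$.
\end{lem}
\begin{proof}
Regard $P$ as an object over $Q$. The patching structure is an operation $P\times_Q\Box P\to P$, with $\Box$ formed fibrewise. Since $P\to Q$ is an epimorphism, we can choose local lifts of all sections of $Q$. They generate a $0$-small subsheaf $P_0\subseteq P$ that still covers $Q$.

Let $\lambda<\kappa_0$ be an infinite regular cardinal greater than the number of morphisms of the site. For $\alpha<\lambda$, let $P_{\alpha+1}$ be the union of $P_\alpha$ with the image of $P_\alpha\times_Q\Box P_\alpha$. Take unions at limit stages, and put $P'=\bigcup_{\alpha<\lambda}P_\alpha$. All these sheaves are $0$-small.

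Every sieve has fewer than $\lambda$ elements. So the last union is computed sectionwise, and a map from a subsheaf of a representable into $P'$ factors through some $P_\alpha$. Thus each section of $P'\times_Q\Box P'$ comes from some stage $\alpha$, and $P'$ is closed under the operation. It is therefore a $0$-small family with patchable, inhabited fibres.
\end{proof}

\begin{lem}[\textbf{Choice}]
\label{lem:choice}
Let $P$ be a family of any size over an object $\Gamma$. If its fibres have patching structures and selection operators, then there is a function
\[
(x:\Gamma)\to[\inh(P\,x)]\to P\,x.
\]
\end{lem}
\begin{proof}
Replace $\Gamma$ by the subobject on which $P$ is inhabited. It is the union of the images $Q$ of representables, and these are $0$-small. Over each $Q$, Lemma~\ref{lem:small} gives functions $P'x\to P\,x$. Applying the selection operators to them gives a section of $P$ over $Q$. Now use Lemma~\ref{lem:patch}(ii).
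\end{proof}

\subsection{Descent}

\begin{defi}[\textbf{Descent}]
A family over an object $\Gamma$ is a \emph{local fibration} if its re-indexing along some epimorphism $\Delta\to\Gamma$ has a fibration structure. The pair $(\E,\I)$ \emph{has descent} if every local fibration whose fibres are stacks has a fibration structure.
\end{defi}

\begin{thm}
\label{thm:descent}
The Lebesgue axiom $\ax{10}$ implies descent.
\end{thm}
\begin{proof}
Let $A$ be a family of stacks over $\Gamma$, and let $\pi:\Delta\to\Gamma$ be an epimorphism such that $A\circ\pi$ is a fibration. Consider the family $p\mapsto\Fill(A\circ p)$ over the object $\I\to\Gamma$. Its fibres are patchable, and they have selection operators by Lemma~\ref{lem:closure}(i). So Lemma~\ref{lem:choice} provides
\[
\kw{ch}:(p:\I\to\Gamma)\to[\inh\Fill(A\circ p)]\to\Fill(A\circ p).
\]
It remains to prove $\inh\Fill(A\circ p)$, internally, for every $p$. We apply $\ax{10}$ to
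\[
Y\,i\defeq\{y:\Delta\mid\pi\,y=p\,i\},\qquad G\,q\defeq\inh\Fill(A\circ p\circ q).
\]
The family $Y$ is a cover because $\pi$ is epic. If $q$ is short, then $p\circ q$ lifts to $\Delta$, so $G\,q$ holds.

To see that $G$ is stable, suppose it holds of every track of $h$. Then $\kw{ch}$ gives, \emph{as a function of $i$}, a filling structure on $\lambda s.\,A(p(h\,s\,i))$. By Lemma~\ref{lem:transport} we get families of equivalences in both directions between $A(p(h\,0\,i))$ and $A(p(h\,1\,i))$. Lemma~\ref{lem:transfer} then gives $G(h\,0)\Leftrightarrow G(h\,1)$.

Hence $G\,\id$ holds, as required.
\end{proof}

\section{Glueing}
\label{sec:glue}

We now define the universes and show that equivalences extend in them. This does not yet need descent.

\begin{lem}
\label{lem:loc}
There is a predicate $\Loc:\U_n\to\Omega$ such that a family $A:\Gamma\to\U_n$ over an object $\Gamma$ is a local fibration if and only if $\forall x.\ \Loc(A\,x)$ holds. These predicates are compatible with the inclusions $\U_m\subseteq\U_n$. Internally, if $\Loc B$ holds and there exists an equivalence $A\to B$, then $\Loc A$ holds.
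\end{lem}
\begin{proof}
Let $\Loc$ be the union of the images of all morphisms $\Gamma\to\U_n$ that admit a fibration structure. A local fibration factors through $\Loc$, since precomposing with an epimorphism does not change the image.

Conversely, $\U_n$ has only a set of subobjects, so a set of such morphisms $\Gamma_j\to\U_n$ suffices to cover $\Loc$. The induced family over $\coprod_j\Gamma_j$ is a fibration. Thus the generic family over $\Loc$ is a local fibration, and so are its re-indexings. This characterisation implies compatibility with the inclusions.

For the last claim, work over the object of all $A,B:\U_n$ with $\Loc B$ and an equivalence $A\to B$. There $B$ is a local fibration, and hence so is $A$, by Lemma~\ref{lem:transfer}.
\end{proof}

\begin{defi}[\textbf{The universes}]
Put
\[
\V_n\defeq(A:\U_n)\times\isStack A\times[\Loc A],
\]
and let $\El:\V_n\to\U_n$ be the first projection. Then $\V_n:\U_{n+1}$, and $\V_m\subseteq\V_n$ for $m<n$.
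\end{defi}

\begin{thm}[\textbf{Extending equivalences}]
\label{thm:eep}
If $B:\U_n$ is a stack and $\Loc B$ holds, then
\[
L\,B\defeq(a:\V_n)\times(f:\El a\to B)\times\Equiv f
\]
has an extension structure.
\end{thm}
\begin{proof}
Let $(a,f,e)$ be defined on $\varphi$. Form the glueing type
\[
T\defeq\{(x,b):((u:[\varphi])\to\El(a\,u))\times B\mid\forall u.\ f\,u\,(x\,u)=b\},
\]
with second projection $\pi:T\to B$. On $\varphi$ there is a canonical isomorphism $\El a\cong T$, which identifies $f$ with $\pi$.

We show that $\pi$ is an equivalence. Fix $b:B$, and let $((x,b'),\gamma)$ be a partial element of its homotopy fibre, defined on $\psi$, so that $\gamma:b'\sim b$. On $\varphi$, use $e$ to extend $(x,\gamma)$ to a pair $(\bar x,\delta)$ with $\delta:f\,\bar x\sim b$. The paths $\delta$ and $\gamma$ agree on $\varphi\wedge\psi$. Fill in $B$ from $1$, starting at $b$, with tube $[\varphi\mapsto\delta,\ \psi\mapsto\gamma]$, to get $\varepsilon$. Then $((\bar x,\varepsilon\,0),\varepsilon)$ lies in the homotopy fibre and extends the given partial element.

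By realignment there is $T':\U_n$, equal to $\El a$ on $\varphi$, with an isomorphism $T'\cong T$ extending the canonical one. The composite $f':T'\to B$ is an equivalence and equals $f$ on $\varphi$. So $T'$ is fibrant by Lemma~\ref{lem:transfer}, is a stack by Lemma~\ref{lem:closure}, and satisfies $\Loc$ by Lemma~\ref{lem:loc}. Finally, patch its stack structure to agree on $\varphi$ with that of $a$, and patch the equivalence structure of $f'$ to agree with $e$.
\end{proof}

\section{Univalence}
\label{sec:univ}

A fibration $\El$ over a fibrant type $V$ is \emph{univalent} if $(a:V)\times(\El a\simeq\El b)$ is contractible for every $b:V$. This is equivalent to asking that the canonical maps $(a\sim b)\to(\El a\simeq\El b)$ be equivalences~\cite[Section~5.8]{HoTT}.

\begin{thm}[\textbf{Univalent universes}]
\label{thm:univ}
Suppose that $(\E,\I)$ has descent. For every $n$:
\begin{enumerate}
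\item[(i)] $\El$ is a stack fibration over $\V_n$. For each stack fibration $A:\Gamma\to\U_n$ over an object $\Gamma$, there is $a:\Gamma\to\V_n$ with $\El\circ\,a=A$ as families. Any such morphism given on a subobject of $\Gamma$ extends to $\Gamma$.
\item[(ii)] $\V_n$ is fibrant and $\El$ is univalent.
\item[(iii)] $\V_n$ is a stack.
\end{enumerate}
\end{thm}
\begin{proof}
(i) The family $\El$ is a local fibration by Lemma~\ref{lem:loc}, and its fibres are stacks. By descent it is a fibration. Given $A$, we have $\Loc(A\,x)$ for all $x$, and we let $a\,x$ be $A\,x$ with its stack structure. To extend a morphism given on a subobject, patch that structure.

(ii) Let $r:\I$ and $v:\V_n$, and let $f$ be a tube on $\varphi$ with $f\,r=v$. For each $i$ consider
\[
[\varphi\mapsto(f\,i,\ t_{i,r}),\quad i=r\mapsto(v,\ \id)],
\]
where $t_{i,r}$ is transport in $\El\circ f$. The two clauses agree on their overlap, and both functions are equivalences, by Lemma~\ref{lem:transport}. Patch the equivalence structure of the first to agree with that of the second. We now have a partial element of $L(\El v)$. Extend it by Theorem~\ref{thm:eep} and take the first component. As $i$ varies, this is the required filler.

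Univalence follows from the same theorem, since a type with an extension structure is contractible.

(iii) By Lemma~\ref{lem:select} it suffices to give a selection operator. Let $P:\PP$ and $F:P\to\V_n$, and put
\[
B\defeq(p:P)\to\El(F\,p).
\]
This is a stack in $\U_n$. Given $p:P$, the type $P$ is contractible and $\El\circ F$ is a fibration over it, so evaluation $B\to\El(F\,p)$ is an equivalence. Since $P$ is inhabited, Lemma~\ref{lem:loc} gives $\Loc B$.

Let $\varphi\defeq\exists v.\ F=k_P\,v$. On $\varphi$ the element $v$ is unique, $B$ is $P\to\El v$, and $k_P:\El v\to B$ is an equivalence because $\El v$ is a stack. This defines a partial element of $L\,B$. Extend it, and let $\sigma_PF$ be the first component. Then $\sigma_P(k_P\,v)=v$.
\end{proof}

\begin{thm}[\textbf{The model}]
\label{thm:model}
Let $\E$ be a Grothendieck topos with an interval satisfying $\ax1$, $\ax2$ and $\ax{10}$. Then $\E$ is the category of contexts of a category with families, whose types are stack fibrations, that supports:
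\begin{enumerate}
\item[(i)] $\Sigma$-, $\Pi$-, empty, unit, coproduct and natural number types, interpreted as in $\E$;
\item[(ii)] intensional identity types, interpreted as path types, with function extensionality;
\item[(iii)] a cumulative hierarchy $\V_0:\V_1:\cdots$ of univalent universes closed under these type formers;
\item[(iv)] propositional truncation and propositional resizing.
\end{enumerate}
The same holds with descent in place of $\ax{10}$.
\end{thm}
\begin{proof}
By Theorem~\ref{thm:descent} we may assume descent. Following Voevodsky's method~\cite{KL}, let a type over $\Gamma$ be a morphism $a:\Gamma\to\V_\omega$, and let its terms be the sections of $\El\circ\,a$.

Each type former has an object of formation data at each level $n\le\omega$. For $\Sigma$ and $\Pi$ it is $(a:\V_n)\times(\El a\to\V_n)$. Over this object the type former yields an $n$-small stack fibration, by Theorem~\ref{thm:formers} and Lemma~\ref{lem:closure}. Theorem~\ref{thm:univ}(i) gives a classifying morphism into $\V_n$. The formation data of lower levels form a chain of subobjects, so by induction we may choose each classifying morphism to extend the earlier ones. This makes the hierarchy strictly cumulative.

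Terms are formed as in $\E$, except for identity elimination. That is given by the construction in Theorem~\ref{thm:formers}, applied to the fibration structure of $\El$ over $\V_\omega$. All these operations are fixed internal functions, so they commute with substitution. By Theorem~\ref{thm:univ}, each $\V_m$ with $m<\omega$ is univalent and has a code in $\V_{m+1}$.

For (iv), the family of subsingletons $[\inh\El a]$ over $\V_\omega$ is a fibration, by transport in $\El$. Its fibres have decidable equality, so it is classified by a morphism $\V_\omega\to\V_0$. Apply Lemma~\ref{lem:choice} over the object of those $b:\V_\omega$ equipped with a proof that $\El b$ is a mere proposition. This gives functions $[\inh\El b]\to\El b$. Any map $\El a\to\El b$ therefore induces a map $[\inh\El a]\to\El b$, which is the recursion principle of truncation. It also shows that every mere proposition is equivalent to one in $\V_0$.
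\end{proof}

The empty type is the initial object, so the model is consistent whenever $\E$ is non-trivial. Since our fibrations are CCHM fibrations, we also obtain universes in the original setting.

\begin{cor}
If a Grothendieck topos satisfies the axioms of~\cite{OP18}, for any choice of $\kw{Cof}$, and also satisfies $\ax{10}$, then its category with families of CCHM fibrations contains a hierarchy of fibrant univalent universes. They contain the natural numbers, and the families they classify are closed under $\Sigma$, $\Pi$, path types and coproducts.\qed
\end{cor}

Descent is not merely a convenient route to Theorem~\ref{thm:univ}.

\begin{thm}[\textbf{Descent is necessary and sufficient}]
\label{thm:exact}
For an interval satisfying $\ax1$ and $\ax2$ in a Grothendieck topos, the following are equivalent.
\begin{enumerate}
\item[(a)] $(\E,\I)$ has descent.
\item[(b)] For each $n$ there is a univalent stack fibration $\El$ over a stack $V$ such that every $n$-small stack fibration is fibrewise equivalent to a re-indexing of $\El$.
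\end{enumerate}
\end{thm}
\begin{proof}
Theorem~\ref{thm:univ} shows that (a) implies (b). Conversely, let $A$ be a local fibration over $\Gamma$ whose fibres are stacks. Choose $n$ such that $A$ is $n$-small, and put
\[
P\,x\defeq(v:V)\times(A\,x\simeq\El v).
\]
For each $x$, this type is a stack by Lemma~\ref{lem:closure}. It is a mere proposition by univalence, and so is patchable. It is inhabited, because (b) gives a section of $P$ over any cover on which $A$ is a fibration. By Lemma~\ref{lem:choice}, $P$ has a section over $\Gamma$. So $A$ is fibrewise equivalent to a fibration, and Lemma~\ref{lem:transfer} applies.
\end{proof}

\begin{rem}
There is no conflict with the impossibility of an internal classifier of fibrations~\cite[Remark~7.5]{OP18}. The axioms are internal, but $\Loc$ is defined externally, and Theorem~\ref{thm:univ}(i) classifies only globally given fibrations.
\end{rem}

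\section{Satisfying the Axioms}
\label{sec:sat}

\subsection{Projective and simplicial intervals}

\begin{prop}
If $(\_)^\I$ preserves epimorphisms, and in particular if $\I$ is tiny, then $\ax{10}$ holds.
\end{prop}
\begin{proof}
An epimorphism $Y\to X\times\I$ gives an epimorphism $Y^\I\to(X\times\I)^\I$. Pulling it back along the unit $X\to(X\times\I)^\I$ shows that $\id$ is short.
\end{proof}

\begin{prop}
The interval $\Delta^1$ satisfies the axioms in the topos of simplicial objects of any Grothendieck topos.
\end{prop}
\begin{proof}
Axiom $\ax2$ is clear, and $\ax1$ holds because the prisms $\Delta^n\times\Delta^1$ are connected. Check $\ax{10}$ at a stage $c\times\Delta^n$, where $c$ is a generator of the given topos. After passing to a cover of $c$, we may assume that $Y$ has a section over each maximal simplex of the prism.

For $0\le k\le n$, define $q_k:[n]\times[1]\to[1]$ by letting $q_k(y,s)$ be $0$, $s$ or $1$ according as $y<k$, $y=k$ or $y>k$. Let $h_k\,s\,i$ be the minimum of $q_k(\_,s)$ and $i$. Then $h_n\,0$ is constant at $0$, $h_k\,1=h_{k-1}\,0$, and $h_0\,1=\id$. So it suffices to show that all tracks are short; the path constant at $0$ is the track of $0$.

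At a later stage, a track is locally given by monotone maps $\theta:[m]\to[n]$ and $i:[m]\to[1]$, as
\[
(x,s)\mapsto(\theta x,\ \min(q_k(\theta x,s),i\,x)).
\]
If it takes the value $(\theta x,1)$, then $\theta x\ge k$ and $i\,x=1$. If it takes the value $(\theta x',0)$, then $\theta x'\le k$ or $i\,x'=0$. In either case $\theta x'\le\theta x$. So its image is a chain, and lies in a maximal simplex.
\end{proof}

In simplicial sets every fibrant type is a stack. Indeed, the generic family over $\PP$ has a section, built one non-degenerate simplex at a time by patching along its boundary. Evaluation at this section is a selection operator.

\subsection{The real interval}

Consider either of the following sites, with the topology of open covers.
\begin{enumerate}
\item[(A)] An essentially small full subcategory of topological spaces that contains the point and is closed under open subspaces and products with $[0,1]$. Take $\I=[0,1]$.
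\item[(B)] Open subsets of Euclidean spaces and smooth maps. Take $\I=\RR$. The sheaves are the \emph{smooth sets}.
\end{enumerate}
In both cases $ij$ and $i+j-ij$ are connections, so all nine axioms of~\cite{OP18} hold with $\kw{Cof}=\Omega$ once $\ax1$ and $\ax2$ are checked. In neither case is $\I$ tiny: it is the union of two proper open subsets, and the identity path lies in neither.

\begin{thm}[\textbf{Continuous and smooth models}]
\label{thm:real}
In cases (A) and (B), the interval satisfies $\ax1$, $\ax2$ and $\ax{10}$. Hence these toposes model type theory with a cumulative hierarchy of univalent universes, and the identity types are sheaves of continuous, respectively smooth, paths.
\end{thm}
\begin{proof}
The equaliser of $0$ and $1$ is the empty space, which gives $\ax2$. Decidable subobjects of $X\times\I$ correspond to clopen subsets, and these are pulled back from $X$. This gives $\ax1$.

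Suppose that $Y$ and $G$ satisfy the hypotheses of $\ax{10}$ at a stage $X$. Then $Y$ has sections over the members of an open cover of $X\times\I$. Put $\mu(s)=\sin^2(\pi s/2)$, so that $\mu$ takes values in $[0,1]$ and fixes $0$ and $1$.

We first show that $G\,q$ holds for each \emph{bounded} path $q:X\times\I\to\I$; the argument applies equally at all later stages. Suppose that $q$ lands in the compact interval $K=\I\cap[-M,M]$, where $M\ge1$. The assertion is local in $X$. By the tube lemma and Lebesgue's covering lemma, we may therefore assume that there is an $N\geq1$ with the following property: for each interval $J\subseteq K$ of length at most $2M/N$, the set $X\times J$ lies in one member of the cover. Define
\[
h_k\,s\,i=q(i)\,\frac{k+\mu(s)}{N}\qquad(0\le k<N).
\]
Let $i$ be an element of $\I$ at a later stage $X'$. Locally on $X'$, the function $q(i):X'\to K$ varies by at most $M/N$. There the track $\lambda s.\,h_k\,s\,i$ lands in a subinterval of $K$ of length at most $2M/N$, and so lifts to $Y$. Thus all tracks are short. The path $h_0\,0$ is constant at $0$, so it is short too. Since $h_k\,1=h_{k+1}\,0$ and $h_{N-1}\,1=q$, stability gives $G\,q$.

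Now take $h\,s\,i=\mu(s)\,i$. Each track is bounded, locally on the stage at which $i$ is defined, and $h\,0$ is constant. One more use of stability gives $G\,\id$.
\end{proof}

\begin{rem}
The model in smooth sets satisfies excluded middle. If $A$ is a fibration over $\RR^n$, then $\inh A$ is a subobject of $\RR^n$ closed under transport. If it is non-empty it contains a point, and transport along the straight-line homotopy shows that it is everything. The objects $\RR^n$ generate the topos, so $\inh A$ is decidable for every fibration $A$. By the proof of Theorem~\ref{thm:model}, it is the truncation of $A$.
\end{rem}

\subsection{Two counterexamples}

One might hope to omit $\ax{10}$, or to classify all fibrations. Neither is possible.

\begin{prop}
The axioms $\ax1$--$\ax9$ of~\cite{OP18} do not imply descent.
\end{prop}
\begin{proof}
Take reflexive graphs, with $\I$ the generic edge and $\kw{Cof}=\Omega$. The graphs $\I$ and $\I\times\I$ are connected, and minimum and maximum are connections. So the nine axioms hold.

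The graph $\I\times\I$ contains a triangle, and hence has a connected double cover. This cover is trivial over every edge, so it is a local fibration. Its fibres have decidable equality, so they are stacks. If it were a fibration, then filling in each coordinate in turn would give a section, which a connected double cover does not have.
\end{proof}

\begin{prop}
In sheaves on separable metrisable spaces, an instance of case (A), there is a fibration that is not fibrewise equivalent to a re-indexing of any univalent fibration with fibrant base.
\end{prop}
\begin{proof}
Let $H$ be the union of a strictly increasing sequence of finite groups $H_1\subset H_2\subset\cdots$. It acts by translation on its one-point compactification $X=H\cup\{\infty\}$. Form the quotient sheaves $Q_n=X/H_n$ and $Q=X/H$. Paths in $Q$ are constant, since they lift locally to the totally disconnected space $X$.

\emph{We construct a family $K$ over $Q$, with patchable fibres, that has a section over each $Q_n$ but none over $Q$.} The stalk $F_\infty$ of a sheaf at $\infty\in X$ is an $H$-set, by precomposition. The functor $F\mapsto F_\infty$ preserves finite limits and all colimits, so it has a right adjoint $R$. The class $\iota\in Q_\infty$ of the identity germ is fixed by $H$. Its preimage in $(Q_n)_\infty$ is the orbit $H_n\backslash H$, which has no fixed point.

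Let $D\to Q_\infty$ be obtained by replacing $\iota$ with $\coprod_nH_n\backslash H$. Let $K$ be the pullback of $RD$ along $Q\to R(Q_\infty)$. Sections of $K$ over $Z\to Q$ correspond to equivariant maps $Z_\infty\to D$ over $Q_\infty$. These exist for $Z=Q_n$, but not for $Z=Q$. Subobjects of $H$-sets are complemented, so any section can be altered to agree with one given on a subobject. Hence the fibres of $K$ are patchable.

\emph{Next we express $\Gamma=Q\times\I$ as a pushout.} Put $\Gamma_1=Q\times(0,1]$. Let $\Gamma_2$ be the quotient of $X\times\I$ that identifies $(x,t)$ with $(hx,t)$ over the open set $t<1/n$, for each $n$ and $h\in H_n$. Let $\Delta\subseteq\Gamma_2$ be the preimage of $\Gamma_1$. On germs with $t=0$ at their base point, $\Gamma_2\to\Gamma$ is bijective, and all other germs of $\Gamma$ lie in $\Gamma_1$. Checking on stalks, we get $\Gamma=\Gamma_1+_\Delta\Gamma_2$.

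The object $\Delta$ is the union of its parts $t>1/(n+1)$, and the map from such a part to $Q$ factors through $Q_n$. By Lemma~\ref{lem:patch}(ii), $K$ has a section over $\Delta$.

\emph{Finally, we define the fibration.} Over $\Gamma$ put
\[
A(z,t)\defeq[t>0]\to K\,z.
\]
Its fibres are patchable, and hence fibrant. Over $\Gamma_1$ it is a fibration, because it is pulled back from $Q$, where paths are constant. Over $\Gamma_2$ it has a section, so its fibres have extension structures and it is again a fibration. It is therefore a fibration over $\Gamma_1+\Gamma_2$.

Suppose that this fibration is fibrewise equivalent to a re-indexing of a univalent $\El$ over a fibrant $V$. The family $(v:V)\times(A\,x\simeq\El v)$ over $\Gamma$ then has patchable fibres, and has sections over $\Gamma_1$ and $\Gamma_2$. Patch the second section to agree with the first over $\Delta$. This gives a section over $\Gamma$, so $A$ is a fibration by Lemma~\ref{lem:transfer}. But $A(z,0)\cong1$ and $A(z,1)\cong K\,z$. Transport from $0$ to $1$ gives a section of $K$ over $Q$, a contradiction.
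\end{proof}

\section{Related Work}

The closest earlier results are those of Orton and Pitts~\cite{OP18} and of Licata, Orton, Pitts and Spitters~\cite{LOPS}. We use the notion of fibration of Angiuli \emph{et al}~\cite{ABCFHL}. Glueing, and the deduction from it that a universe is fibrant and univalent, are due to Cohen \emph{et al}~\cite{CCHM}; see also Sattler~\cite{Sattler}. The separation of glueing from realignment and from the adjustment of structure follows~\cite[Section~6]{OP18}. Patchability is an internal form of the relative acyclicity used by Shulman~\cite{Shulman}, who constructs universes from notions of fibred structure that are assumed to be local. The strict universes of sheaves on which everything here rests are those of~\cite{GSS}.

Our stacks are the types that are null for a family of propositions, in the sense of Rijke, Shulman and Spitters~\cite{RSS}. Lemmas~\ref{lem:select} and~\ref{lem:closure} and Theorem~\ref{thm:univ}(iii) adapt arguments found there and in the sheaf models of Coquand, Ruch and Sattler~\cite{CRS}; see also~\cite{CHS}. Those works localise a model that already has univalent universes. Here localisation comes first, and is what makes the universes exist.

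Theorem~\ref{thm:descent} is an analogue of Hurewicz's theorem that local fibrations over a paracompact base are fibrations~\cite{Hurewicz}, with patching and selection in place of partitions of unity. Theorem~\ref{thm:exact} is a strict counterpart of the correspondence between local classes and univalent families in $\infty$-categories~\cite{GK}.

Orton and Pitts~\cite{OP19} gave a different model in a gros topos, using Moore paths; the universes constructed there are not univalent. Our examples use open covers, and do not include Johnstone's topological topos. Smooth sets are known to carry a model structure that presents classical homotopy types; see Clough~\cite{Clough} and the work of Cisinski cited there. We have not compared it with the model of Theorem~\ref{thm:real}, nor have we treated higher inductive types other than propositional truncation.

\end{document}
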